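# A short proof that Vojta's conjecture implies the Batyrev–Manin conjecture for K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKinnon deduced from Vojta's conjecture and a uniruledness hypothesis that a variety of nonnegative Kodaira dimension has a dense open subset with $O(B^\varepsilon)$ rational points of height at most $B$. We give a shorter proof that counts the values of one coordinate at a time. It uses Vojta's inequality in a single step, for a divisor, and ends by counting residue classes. For surfaces, and so for K3 surfaces, we also replace McKinnon's appeal to the minimal model theory of threefolds by a short argument with Wronskians.

## 1. Introduction

Throughout, $k$ is a number field with a fixed embedding in $\mathbb C$, and varieties are geometrically integral. Let $X$ be a smooth projective variety over $k$, and let $H$ be a multiplicative height attached to an ample divisor $L$. For $U\subset X$ put
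$$N_{U,L}(B)=\#\{P\in U(k): H(P)\le B\}.$$
By a *model* we mean a smooth projective $k$-variety birational to a subvariety of $X\times X$.

**Theorem 1** (McKinnon). *Suppose that $\kappa(X)\ge0$ and that one of the following holds.*

*(a) Every model with $\kappa\ge0$ satisfies Vojta's Main Conjecture, and every model with $\kappa=-\infty$ is uniruled.*

*(b) $X$ is a surface, and every model satisfies Vojta's Main Conjecture.*

*Then for every ample $L$ and every $\varepsilon>0$ there is a dense open $U\subset X$ with $N_{U,L}(B)=O(B^\varepsilon)$.*

Case (a) is the main theorem of [Mc] (Theorem 4.2). Case (b) is its Corollary 4.3. It shows that Vojta's conjecture implies the Batyrev–Manin conjecture [BM] for K3 surfaces.

### The known proof

To my knowledge, McKinnon's proof is the only one in the literature. It has four steps.

1. Extend Vojta's inequality to cycles of higher codimension, apply it to the diagonal of $X\times X$, and choose a minimal exceptional set.
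2. Apply the inequality again, on resolutions of components of that set, to show that no component other than the diagonal surjects onto both factors.
3. Deduce a lower bound for the distance between rational points (the *Repulsion Principle*), and pack balls in the real manifold $X(k_v)$.
4. For (b), quote the theorem that threefolds with $\kappa=-\infty$ are uniruled. This rests on Mori's flip theorem [Mo], Miyaoka's nonvanishing theorem [Mi], and [MM].

Tanimoto [Ta] later used repulsion and the same counting argument to obtain unconditional bounds with larger exponents.

### What is new

The statement of Theorem 1 is McKinnon's. I also keep his ideas of studying pairs of points and of noting that a subvariety surjecting onto both factors is not uniruled. There are two simplifications.

**One function replaces the diagonal.** We estimate the number $f(P)-f(Q)$, where $f$ is a coordinate. Its zeros and poles form an ordinary divisor, so one use of Vojta's inequality bounds it from both sides. A two-sided $\mathfrak p$-adic bound on differences then counts the values of $f$ immediately. We work directly with the closure of the set of pairs violating the bound. Steps 1 and 3 disappear, and with them local heights in higher codimension, minimal exceptional sets, distance functions and volumes. The diagonal also need not be placed inside a normal crossings divisor.

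**Surfaces need no minimal model theory.** The argument needs only a pseudo-effective canonical class. For the threefolds that occur, we prove this directly from Serre vanishing and Riemann–Roch on a curve (Lemma 4). This removes step 4, by far the deepest proved input to the K3 theorem.

Section 3 is the whole proof of (a). Section 4 adds what is needed for (b).

## 2. Conventions and standard facts

Fix a place $v$ of $k$, and write $|\cdot|=|\cdot|_v$. We normalize absolute values and heights relative to $k$. Thus $|a|=q^{-\operatorname{ord}_v a}$ if $v$ is finite with residue field of size $q$. We may assume $H\ge1$, and we put $h=\log H$. Let $\lambda_D$ denote a local height at $v$ for a divisor $D$.

We use only the following case of Vojta's Main Conjecture [Vo, Conjecture 3.4.3] for a smooth projective variety $V$. It is contained in the version for general cycles assumed in [Mc].

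> If $D$ is a reduced normal crossings divisor, $M$ is big and $\eta>0$, then
> $$\lambda_D+h_{K_V}\le\eta\,h_M+O(1)\tag{V}$$
> on the $k$-points of some dense open subset of $V$.

We also use three textbook facts.

* **Heights** [HS, Part B]. Heights and local heights are additive and functorial up to $O(1)$, and $\lambda_{\operatorname{div}g}=-\log|g|+O(1)$. The height and local height of an effective divisor are bounded below off its support. Only finitely many $k$-points have bounded ample height (Northcott).
* **Resolution** [Hi]. Let $g$ be a nonzero rational function on a projective $k$-variety $Z$. There is a birational morphism $\pi:V\to Z$, with $V$ smooth and projective, such that $\operatorname{div}(g\circ\pi)$ has normal crossings support.
* **Rational curves** [Ko, IV.1]. A smooth complex projective variety with $\kappa\ge0$ is not uniruled. A complex projective variety is non-uniruled if and only if a very general point lies on no rational curve. Here "very general" means outside some countable union of proper closed subsets.

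A divisor $R$ is *pseudo-effective* if, for every big $M$ and every integer $t\ge1$, some positive multiple of $tR+M$ has a nonzero section. Clearly $K_V$ is pseudo-effective if $\kappa(V)\ge0$. It suffices to check the condition for a single ample divisor $A$ in place of $M$. Indeed, $mM-A$ has a nonzero section for some $m\ge1$, and
$$m(tR+M)=(mtR+A)+(mM-A).$$

## 3. Proof of the theorem

The first lemma is the analogue of Siegel's theorem that the numerator and denominator of a coordinate of a rational point on an elliptic curve have about the same number of digits.

**Lemma 2.** *Let $V$ satisfy (V), with $K_V$ pseudo-effective. Let $g\neq0$ be a rational function whose divisor has normal crossings support, and let $h_M\ge0$ be a height for a big divisor $M$. Then for every $\eta>0$,*
$$\bigl|\log|g|\bigr|\le\eta\,h_M+O(1)$$
*on the $k$-points of a dense open subset of $V$.*

*Proof.* Let $D$ be the reduced support of $\operatorname{div}g$. Choose $m\ge1$ such that $mD\pm\operatorname{div}g$ are both effective, and choose an integer $t\ge2m/\eta$. On a dense open subset we have
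$$\bigl|\log|g|\bigr|\;\le\; m\lambda_D+O(1)\;\le\; m\Bigl(\frac{h_M}{t}-h_{K_V}\Bigr)+O(1)\;\le\;\frac{2m}{t}\,h_M+O(1).$$
The first inequality holds by the choice of $m$, and the second is (V). The third holds because a multiple of $tK_V+M$ has a nonzero section. ∎

**Proposition 3.** *Assume the hypotheses of Theorem 1. Let $f$ be a regular function on a dense open $X_0\subset X$, and let $\delta>0$. There is a dense open $U\subset X_0$ such that*
$$\bigl|\log|f(P)-f(Q)|\bigr|\le\delta\,\bigl(h(P)+h(Q)\bigr)\tag{1}$$
*for all $P,Q\in U(k)$ with $f(P)\ne f(Q)$.*

*Proof.* We may assume $\dim X>0$. Let $\Sigma$ be the set of pairs in $X_0(k)^2$ with $f(P)\ne f(Q)$ that violate (1). We claim that each irreducible component $Z$ of its Zariski closure in $X\times X$ projects to a proper closed subset of at least one factor. Removing these finitely many closed subsets from $X_0$ then gives $U$.

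Suppose instead that $Z$ surjects onto both factors. Since $\Sigma\cap Z$ is dense in $Z$, the component $Z$ is geometrically integral, and $g(P,Q)=f(P)-f(Q)$ is a nonzero rational function on it. Take a resolution $\pi:V\to Z$ on which the divisor of $g$ has normal crossings support.

A very general point $x\in V(\mathbb C)$ maps to a very general point of each factor, and $\pi$ is an isomorphism near $x$. A rational curve through $x$ would therefore project to a rational curve through a very general point of $X$. This is impossible because $\kappa(X)\ge0$. Hence
$$V\text{ is not uniruled.}\tag{2}$$

It follows that $V$ satisfies (V) and that $K_V$ is pseudo-effective. In case (a), both hold because (2) forces $\kappa(V)\ge0$. In case (b), (V) is assumed, and pseudo-effectivity is proved in Section 4.

The ample height $h(P)+h(Q)$ on $Z$ pulls back to a big height on $V$. By Lemma 2,
$$\bigl|\log|g(P,Q)|\bigr|\le\tfrac{\delta}{2}\bigl(h(P)+h(Q)\bigr)+O(1)$$
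on the $k$-points of a dense open $Z^\circ\subset Z$, chosen so that $\pi$ is an isomorphism over it. The points of $\Sigma\cap Z^\circ$ violate (1), so they have bounded height and are finite in number. But they are dense in $Z$, and $\dim Z>0$. This contradiction proves the claim. ∎

*Proof of Theorem 1.* Choose a dense affine open $X_0\subset X$ and an embedding $(f_1,\dots,f_n):X_0\hookrightarrow\mathbb A^n$ with $n\ge1$. Take $v$ finite, with maximal ideal $\mathfrak p$ and residue field of size $q$. Apply Proposition 3 to each $f_i$ with $\delta=\varepsilon/(4n)$, and let $U$ be the intersection of the resulting open sets.

Let $B\ge1$ and $m=\lfloor2\delta\log_qB\rfloor$. Consider the values of $f_i$ at the points of $U(k)$ with $H\le B$. By (1), any two distinct values $a,b$ satisfy
$$-m\le\operatorname{ord}_v(a-b)\le m.$$
After subtracting one fixed value, the values therefore inject into $\mathfrak p^{-m}/\mathfrak p^{m+1}$. This group has $q^{2m+1}\le qB^{4\delta}$ elements. A point is determined by its $n$ coordinates, so
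$$N_{U,L}(B)\le q^nB^{\varepsilon}.\qquad∎$$

## 4. Surfaces without minimal model theory

The conclusion of the next lemma is known. It is a weak form of positivity for families of curves; compare Viehweg [Vi], and Brunella [Br] for an analytic approach. The use of Wronskians in this subject goes back at least to Arakelov [Ar]. I have not seen the following induction elsewhere.

**Lemma 4.** *Let $p:V\to X$ be a surjective morphism of smooth complex projective varieties with $\dim V=\dim X+1$. Suppose that $p$ is smooth along a fibre having a connected component $C$ of genus $\gamma\ge1$. Then $R=K_V-p^*K_X$ is pseudo-effective.*

*Proof.* Wedging with top forms pulled back from $X$ gives a map $\Omega^1_V\to\mathcal O(R)$. Along $C$ it is the restriction map to $\Omega^1_C\cong\mathcal O(R)|_C$. Composing it with $d$ and trivializing $\mathcal O(R)$ locally gives a vector field $\partial$. At points of $C$, this field is nonzero and tangent to $C$.

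Let $s_0,\dots,s_r$ be global sections of a line bundle $\mathcal O(M)$, written in a local frame. Replacing each $s_j$ by $us_j$ and $\partial$ by $w\partial$ multiplies the matrix $(\partial^is_j)_{0\le i,j\le r}$ by a triangular matrix with diagonal entries $uw^i$. Hence the local Wronskians $\det(\partial^is_j)$ glue to a global section of
$$(r+1)M+\tfrac{r(r+1)}2R.\tag{3}$$

Fix a very ample $A$ with $A\cdot C\ge5$, and put $A_t=A+tR$. Since $R\cdot C=2\gamma-2\ge0$, we have $A_t\cdot C\ge5$ for all $t\ge0$. It suffices to prove the following for $t=0,1,2,\dots$:

> The global sections on $V$ of some positive multiple of $A_t$ have no common zero on $C$, and they embed $C$ in projective space.

This is clear for $t=0$. Assume it for $t$. By Serre vanishing for the ideal sheaf of the embedded curve, the restriction map
$$H^0(V,nA_t)\to H^0(C,nA_t|_C)$$
is surjective for some $n\ge2\gamma$.

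Let $x\in C$. For $0\le j\le4n$, the divisor $nA_t|_C-jx$ has degree at least $n\ge2\gamma$, so it has no base points by Riemann–Roch. Thus there is $s_j\in H^0(V,nA_t)$ whose restriction to $C$ vanishes to order exactly $j$ at $x$. At $x$, the matrix $(\partial^is_j)$ is triangular with nonzero diagonal. By (3), its determinant is a section of $(4n+1)nA_{t+2}$ that does not vanish at $x$.

So $(4n+1)nA_{t+2}$ has no base point on $C$. Now
$$(t+2)A_{t+1}=(t+1)A_{t+2}+A,$$
so a multiple of $A_{t+1}$ is the sum of a divisor without base points on $C$ and a very ample divisor. This proves the statement for $t+1$. ∎

*Completion of case (b).* Let $X$ be a surface and let $V$ be as in the proof of Proposition 3. We must show that $K_V$ is pseudo-effective. We may work over $\mathbb C$, since the existence of nonzero sections is unaffected by extending the ground field.

If $\dim V$ is $2$ or $4$, then $V$ is generically finite over $X$ or $X\times X$, respectively. Pulling back pluricanonical forms gives $\kappa(V)\ge0$.

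If $\dim V=3$, let $p:V\to X$ be the first projection. By generic smoothness and (2), a very general point of $V$ lies on a smooth fibre and on no rational curve. The component of the fibre through that point therefore has positive genus. By Lemma 4, $K_V-p^*K_X$ is pseudo-effective. A multiple of $p^*K_X$ has a nonzero section, so $K_V$ is pseudo-effective too. ∎

## 5. Two remarks

**The Repulsion Principle.** We did not need [Mc, Theorem 3.1], but it follows from Proposition 3 at every place $v$. Embed $X$ in $\mathbb P^n$ so that it is not contained in $\{x_0=0\}$, and apply the proposition to the functions $x_i/x_0$. For distinct $P,Q\in U(k)$ with coordinates $x,y$ normalized by $x_0=y_0=1$, the projective distance is
$$\operatorname{dist}_v(P,Q)=\frac{\max_{i,j}|x_iy_j-x_jy_i|}{\max_i|x_i|\,\max_j|y_j|}.$$
By (1), the numerator is at least $\max_i|x_i-y_i|\ge(H(P)H(Q))^{-\delta}$. Applying (1) to $P$ and one fixed point of $U(k)$ gives $\max_i|x_i|\ll H(P)^\delta$, and likewise for $Q$. Hence
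$$\operatorname{dist}_v(P,Q)\gg(H(P)H(Q))^{-2\delta}.$$

**Higher dimensions.** A smooth complex projective variety that is not uniruled has pseudo-effective canonical class [BDPP, Corollary 0.3]. Quoting this in place of Section 4, the same proof extends case (b) to every non-uniruled $X$ of any dimension. The canonical nonvanishing theorem announced in [OA], together with [BDPP], would make the uniruledness hypothesis in (a) automatic. Neither result is used in our proof of Theorem 1.
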